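# ADDING ONE MARKED POINT: A SHORT PROOF OF THE MANIN–ZOGRAF THEOREMS ON WEIL–PETERSSON VOLUMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Zograf expressed the generating function of the higher Weil–Petersson volumes through Witten's free energy, and deduced the asymptotics of the classical volumes in fixed genus. We derive both results from one identity: differentiating an exponential of $\kappa$-classes amounts to adding a marked point. Taylor's formula along one path gives the change of variables. Along a second path it gives the genus zero inversion formula and the whole genus expansion, from which the asymptotics follow by Darboux's method. We also correct the asymptotic series, which in every positive genus contains a term of relative order $n^{-1/2}$.

**0. Introduction and summary.** The paper [MZ] has two principal results: a change of variables (its Theorem 4.1) and an asymptotic formula (its Theorem 6.1). We follow the numbering of the arXiv text. Both are proved below in §§1–5. The only geometric inputs are the relations (1)–(3) for forgetting a single point and two initial integrals.

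(A) The change of variables is proved in [MZ] by matching coefficients with a formula of [KaMZ]. That formula inverts Faber's expression [AC] for a multiple pushforward as a sum over permutations. One can also resum Faber's expression directly ([BS], Appendix A) or use the Virasoro constraints [LX]. An extension to stable maps is given in [KabKi].

The closest predecessor of our argument is Teleman's treatment of translations of field theories ([T], §6, especially Proposition 6.13). The idea of computing a first variation by integration along the universal curve is taken from there. In §3 we reduce it to Taylor's formula for one polynomial in one variable, with no sums over permutations or partitions.

(B) The main saving comes next. To reach the asymptotics, [MZ] imports two more theorems: the genus zero inversion formula of [KaMZ] and the genus expansion of [IZu], proved in [EYY] and [GJV]. The usual route to the latter goes through $\psi$-integrals and the string and dilaton equations, or KdV. See [WLQ] for a recent use of the string flow, and [ABDKS], Lemma 4.3, for a general formula at the level of classes.

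We claim none of these formulas as new. Our observation is that the variation identity has a free constant, because the class $1$ pushes forward to zero. With a suitable choice of this constant, the argument of (A) proves both imported theorems in a few lines (§4).

(C) The analysis in [MZ] uses a contour deformation, a stationary phase theorem, and an inequality of Zagier whose proof is omitted there. We read that inequality off the product formula for $J_1$. The argument principle and Darboux's method then finish the proof, following the standard pattern for inverse functions ([FS], VI.7 and VI.11).

(D) Theorem 6.1 of [MZ] is not correct as printed. Its constant $B_0$ needs a factor $-x_0^3$. More seriously, for $g\ge1$ the series runs in powers of $n^{-1/2}$, so the relative error $O(1/n)$, quoted for example in [HT], fails. We prove the complete expansion in corrected form, with the same leading constants as in [MZ] for all $g\ge1$. In §6 we show that the correction is necessary in each of these genera. Only this supplement uses the Witten–Kontsevich theorem.

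**1. Classes and generating functions.** Call $(g,n)$ stable if $2g-2+n>0$. Integrals over $\overline M_{g,n}$ are zero by convention in the other cases. For stable $(g,n)$ let $\pi:\overline M_{g,n+1}\to\overline M_{g,n}$ forget the last point. Let $\psi_i$ be the cotangent line classes, and put $\psi=\psi_{n+1}$. We use the following standard facts [AC], the second of which defines $\kappa_a$:

$$\pi_*1=0,\qquad \pi_*\psi^{a+1}=\kappa_a\quad(a\ge0),\qquad \kappa_0=2g-2+n,\tag{1}$$

$$\kappa_a=\pi^*\kappa_a+\psi^a,\tag{2}$$

$$\psi\cdot\psi_i=\psi\cdot\pi^*\psi_i\quad(i\le n).\tag{3}$$

We also use $\int_{\overline M_{0,3}}1=1$ and $\int_{\overline M_{1,1}}\kappa_1=1/24$.

Write $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\overline M_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$. The two series to be compared are

$$F_g(t_0,t_1,\dots)=\sum_{n\ge0}\frac1{n!}\int_{\overline M_{g,n}}\prod_{i=1}^n\Big(\sum_{d\ge0}t_d\psi_i^d\Big),$$

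$$K_g(x,s_1,s_2,\dots)=\sum_{n\ge0}\frac{x^n}{n!}\int_{\overline M_{g,n}}\exp\Big(\sum_{a\ge1}s_a\kappa_a\Big).$$

Define polynomials $p_j\in\mathbf Q[s]=\mathbf Q[s_1,s_2,\dots]$ by

$$p(z)=\sum_{j\ge1}p_jz^j=1-\exp\Big(-\sum_{a\ge1}s_az^a\Big).$$

**2. Differentiation adds a marked point.** Let $R$ be a commutative $\mathbf Q$-algebra. An invertible series $u\in R[[z]]$ can be written uniquely as $u=u_0\exp(-\sum_{a\ge1}\sigma_az^a)$ with $u_0,\sigma_a\in R$. Put

$$\Omega_{g,n}(u)=u_0^{-(2g-2+n)}\exp\Big(\sum_{a\ge1}\sigma_a\kappa_a\Big)\in H^*(\overline M_{g,n},\mathbf Q)\otimes R.$$

Thus $\Omega_{g,n}(1)=1$ and $\Omega_{g,n}(1-p)=\exp(\sum s_a\kappa_a)$.

**2.1. Lemma.** *Let $D$ be a derivation of $R$, acting on series and classes through their coefficients. Choose any $c\in R$ and put $T(z)=cu-zDu$. Then for stable $(g,n)$,*

$$D\,\Omega_{g,n}(u)=\pi_*\big(T(\psi)\,\Omega_{g,n+1}(u)\big).\tag{4}$$

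**Proof.** Write $-Du/u=\sum_{a\ge0}d_az^a$, so that $d_0=-Du_0/u_0$ and $d_a=D\sigma_a$ for $a\ge1$. By (1),

$$\frac{D\,\Omega_{g,n}(u)}{\Omega_{g,n}(u)}=\sum_{a\ge0}d_a\kappa_a=\pi_*\Big(c+\sum_{a\ge0}d_a\psi^{a+1}\Big)=\pi_*\frac{T(\psi)}{u(\psi)}.$$

By (2), $\Omega_{g,n+1}(u)=\pi^*\Omega_{g,n}(u)/u(\psi)$. The projection formula gives (4). ∎

**3. The change of variables.** We first move $u$ along the straight line from $1$ to $1-p$.

**3.1. Theorem** ([MZ], Theorem 4.1). *For all $g\ge0$,*

$$K_g(x,s_1,s_2,\dots)=F_g(x,0,p_1,p_2,\dots).$$

**Proof.** Take $R=\mathbf Q[s][\lambda]$, $u=1-\lambda p$, $D=\partial/\partial\lambda$ and $c=0$. Then $T=zp(z)$. For stable $(g,n)$ consider the polynomials

$$P_k(\lambda)=\int_{\overline M_{g,n+k}}\Omega_{g,n+k}(u)\,T(\psi_{n+1})\cdots T(\psi_{n+k}).$$

Since $T$ is independent of $\lambda$ and divisible by $z$, (4) and (3) give $P_k'=P_{k+1}$. Taylor's formula $P_0(1)=\sum_kP_k(0)/k!$ therefore reads

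$$\int_{\overline M_{g,n}}\exp\Big(\sum s_a\kappa_a\Big)=\sum_{k\ge0}\frac1{k!}\int_{\overline M_{g,n+k}}T(\psi_{n+1})\cdots T(\psi_{n+k}).\tag{5}$$

For unstable $(g,n)$ both sides vanish: as $z^2$ divides $T$, a nonzero term requires $k\le3g-3+n\le0$, and the term $k=0$ is zero by convention. The two sides of (5) are the coefficients of $x^n/n!$ in $K_g$ and in

$$F_g(x,0,p_1,\dots)=\sum_{m\ge0}\frac1{m!}\int_{\overline M_{g,m}}\prod_{i=1}^m\big(x+T(\psi_i)\big).\qquad∎$$

**4. The genus expansion.** We next move $u$ away from $1-p$ in such a way that $T=1$. Put

$$X(y)=y-\sum_{j\ge1}p_j\frac{y^{j+1}}{(j+1)!},$$

and let $y=y(x)$ be the formal inverse of $x=X(y)$. Below, derivatives of $X$ are taken in $y$ and evaluated at $y(x)$. Derivatives of $K_g$ are taken in $x$.

**4.1. Proposition.** *Let $u=X'+X''z+X'''z^2+\cdots$. For stable $(g,n)$,*

$$\frac{\partial^nK_g}{\partial x^n}=\int_{\overline M_{g,n}}\Omega_{g,n}(u).\tag{6}$$

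**Proof.** Take $R=\mathbf Q[s][[x]]$, $D=\partial/\partial x=(1/X')\,\partial/\partial y$ and $c=1/X'$. Then

$$T=\frac{u-z\,\partial u/\partial y}{X'}=1.$$

By (4), the $k$-th derivative of the right side of (6) is $\int_{\overline M_{g,n+k}}\Omega_{g,n+k}(u)$. At $x=0$ we have $u=1-p$, so the two sides of (6) have the same Taylor coefficients. ∎

**4.2. Corollaries.** Here $u_0=X'$ and $\sigma_1=-X''/X'$. For $(g,n)=(0,3)$, formula (6) says $K_0'''=1/X'=dy/dx$, and both $K_0''$ and $y$ vanish at $x=0$. Together with the case $(1,1)$ this gives

$$K_0''=y,\qquad K_1'=-\frac{X''}{24\,(X')^2}.\tag{7}$$

For $g\ge2$ take $n=0$ in (6) and evaluate the integral by (5), with $\sigma_a$ in place of $s_a$. This replaces $p_j$ by $-X^{(j+1)}/X'$ and yields the finite sum

$$K_g=\sum_{\sum_{k\ge2}(k-1)l_k=3g-3}\langle\tau_2^{l_2}\tau_3^{l_3}\cdots\rangle_g\;(X')^{2-2g-\sum l_k}\prod_{k\ge2}\frac{(-X^{(k)})^{l_k}}{l_k!}.\tag{8}$$

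**5. Volumes with many marked points.** From now on $s=(1,0,0,\dots)$. Then $K_g=\sum_nv_{g,n}x^n$, where for stable $(g,n)$

$$v_{g,n}=\frac{V_{g,n}}{n!\,(3g-3+n)!},\qquad V_{g,n}=\int_{\overline M_{g,n}}\kappa_1^{3g-3+n}.$$

The series $X$ becomes an entire function:

$$X(y)=\sum_{m\ge0}\frac{(-1)^my^{m+1}}{m!\,(m+1)!}=\sqrt y\,J_1(2\sqrt y),\qquad X'=J_0(2\sqrt y),\qquad yX''=-X.\tag{9}$$

With $j_0$ the least positive zero of $J_0$, set

$$y_0=\frac{j_0^2}4,\qquad x_0=X(y_0)=-\frac{j_0J_0'(j_0)}2,\qquad A=-\frac{X''(y_0)}2=\frac{x_0}{2y_0}=-\frac{J_0'(j_0)}{j_0}.$$

Since $X'>0$ on $[0,y_0)$, both $x_0$ and $A$ are positive. For $g\ge2$ put $a_g=\langle\tau_2^{3g-3}\rangle_g/(3g-3)!$.

**5.1. Theorem** ([MZ], Theorem 6.1, corrected). *For fixed $g$ and $n\to\infty$ there is a complete asymptotic expansion*

$$v_{g,n}\sim x_0^{-n}\,(n+1)^{\frac{5g-7}2}\Big(B_g+\sum_{k=\frac12,1,\frac32,\dots}\frac{B_{g,k}}{(n+1)^k}\Big).\tag{10}$$

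*If $g=0$, only integer $k$ occur. The leading constants are*

$$B_0=\frac{x_0^{5/2}}{2\sqrt{\pi A}},\qquad B_1=\frac1{48},\qquad B_g=\frac{a_g\,A^{\frac{g-1}2}}{2^{2g-2}\,\Gamma\big(\frac{5g-5}2\big)\,x_0^{\frac{5g-5}2}}\quad(g\ge2).\tag{11}$$

**5.2. Proof of Theorem 5.1.** Let $\Delta$ be the closed disc $|x|\le x_0$ with the point $x_0$ removed. On $\Delta$ put $w=\sqrt{(x_0-x)/A}$, with $|\arg w|<\pi/4$.

*(i) The inverse function.* The product formula for $J_1$ ([Wa], §15.41) says that $X(y)=y\prod_k(1-y/r_k)$ with all $r_k$ real and positive. We have $r_k>y_0$, because $X>0$ on $(0,y_0]$. On the circle $|y|=y_0$ each factor $|1-y/r_k|$ has a strict minimum at $y_0$. Hence

$$|X(y)|>x_0\qquad\text{for }|y|=y_0,\ y\ne y_0.$$

So the connected set $\Delta$ lies in one component $U$ of the complement of the curve $X(\{|y|=y_0\})$. By the argument principle, the number of roots of $X(y)=x$ in $|y|<y_0$, counted with multiplicity, is constant for $x\in U$. At $x=0$ it is one. The root is therefore simple and depends holomorphically on $x$. In other words, $y(x)$ is holomorphic on $U$ and $X'(y(x))\ne0$ there.

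Since $x_0-X(y)=A(y_0-y)^2+\cdots$, the equation $X(y)=x_0-Aw^2$ has a convergent power series solution $y=y_0-w+O(w^2)$. For small $w$ with $|\arg w|<\pi/4$ this solution lies in $|y|<y_0$. It thus equals $y(x)$ for $x\in\Delta$ near $x_0$.

*(ii) The leading terms.* Each right side in (7) and (8) is an entire function of $y$ divided by a power of $X'$. By (i), it is holomorphic on $U$, and for $x\in\Delta$ near $x_0$ it is a convergent Laurent series in $w$ with finite principal part.

We have $X'=2Aw+O(w^2)$ and $-X''=2A+O(w)$. In (8), $\sum l_k\le3g-3$, with equality only when $l_2=3g-3$. Consequently

$$K_0''=y_0-w+O(w^2),\qquad K_1'=\frac{1+O(w)}{48A\,w^2},\qquad K_g=\frac{a_g+O(w)}{(2A)^{2g-2}\,w^{5g-5}}\quad(g\ge2).\tag{12}$$

*(iii) The coefficients.* Subtract from any of these three functions its terms in $w^k$ with $k\le2M$. The remainder is holomorphic in $|x|<x_0$, continuous on the closed disc, and of class $C^M$ on the boundary circle. Integrating by parts $M$ times in Cauchy's formula shows that its $n$-th coefficient is $O(x_0^{-n}n^{-M})$.

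For the subtracted terms, the binomial theorem and Stirling's series give

$$[x^n]\,w^{-m}=\Big(\frac A{x_0}\Big)^{\frac m2}x_0^{-n}\binom{n+\frac m2-1}{n}\sim\Big(\frac A{x_0}\Big)^{\frac m2}\frac{x_0^{-n}\,n^{\frac m2-1}}{\Gamma(\frac m2)}\Big(1+\sum_{j\ge1}\frac{e_{m,j}}{n^j}\Big)\tag{13}$$

with constants $e_{m,j}$. For $m=0,-2,-4,\dots$ the function $w^{-m}$ is a polynomial and contributes nothing.

The $n$-th coefficients of the functions in (12) are $(n+2)(n+1)v_{0,n+2}$, $(n+1)v_{1,n+1}$ and $v_{g,n}$. As $M$ is arbitrary, re-expanding in powers of $n+1$ gives (10). The cases $m=-1,\ 2,\ 5g-5$ of (13) give (11). In genus zero only odd powers of $w$ contribute, so only integer $k$ appear. ∎

**6. The half-integer terms.** It remains to show that the half-integers cannot be dropped from (10).

**6.1. Proposition.** *We have $B_{g,1/2}>0$ for every $g\ge1$. In genus one,*

$$48\,n\,x_0^n\,v_{1,n}=1+\frac{2\sqrt2}{3j_0\sqrt{\pi n}}+O(1/n).\tag{14}$$

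**Proof.** Differentiating $yX''=-X$ gives $X'''(y_0)=2A/y_0$. With $\eta=y_0-y$ we get $w^2=\eta^2+\eta^3/(3y_0)+O(\eta^4)$, hence $\eta=w-w^2/(6y_0)+O(w^3)$. Therefore

$$X'=2Aw\Big(1+\frac w{3y_0}+O(w^2)\Big),\qquad -X''=2A\Big(1+\frac w{y_0}+O(w^2)\Big).$$

By (7), $48A\,K_1'=w^{-2}+w^{-1}/(3y_0)+O(1)$. Step (iii) of §5.2 turns this into (14).

For $g\ge2$ put $N=3g-3$ and $b_g=\langle\tau_2^{N-2}\tau_3\rangle_g/(N-2)!$. The only term of (8) with $\sum l_k=N-1$ has $l_2=N-2$ and $l_3=1$. Thus

$$(2A)^{2g-2}\,w^{5g-5}K_g=a_g+\Big(\frac43(g-1)a_g-b_g\Big)\frac w{y_0}+O(w^2).$$

By (13), it suffices to show that the bracket is positive. The Witten–Kontsevich theorem [Ko], in the recursive form of [DVV], implies that all $\psi$-integrals of the correct dimension are positive. One instance of that recursion is

$$\begin{aligned}15\langle\tau_2^N\rangle_g={}&35(N-1)\langle\tau_2^{N-2}\tau_3\rangle_g+\frac12\langle\tau_0^2\tau_2^{N-1}\rangle_{g-1}\\&+\frac12\sum_{h=1}^{g-1}\binom{N-1}{3h-2}\langle\tau_0\tau_2^{3h-2}\rangle_h\,\langle\tau_0\tau_2^{3(g-h)-2}\rangle_{g-h}.\end{aligned}$$

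Keeping only the first term on the right, we find $b_g\le\frac97(g-1)a_g<\frac43(g-1)a_g$. ∎

**6.2. Remark.** As a numerical check, $V_{1,n}=\frac1{24},\frac18,\frac76,\frac{529}{24}$ for $n=1,2,3,4$. The corresponding values of $\sqrt n\,(48nx_0^nv_{1,n}-1)$ are $0.248,\ 0.239,\ 0.234,\ 0.231$. The limit given by (14) is $0.221\ldots$, whereas a relative error $O(1/n)$ would force the limit $0$.
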